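\documentclass[prl,twocolumn,aps,amssymb,amsmath]{revtex4}
\begin{document}

\title{Exact exit path and escape rate for the H\'enon attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal path for noise-induced escape from a nonhyperbolic chaotic
attractor has so far been located numerically, and traced back either to an
embedded periodic orbit or to a primary homoclinic tangency. We solve the
variational problem globally for the H\'enon map, in an explicit region of
parameters containing the standard values. An exact identity for the action
proves that the optimal path is unique, emanates from the saddle fixed point
on the attractor, and lies outside the attractor at all finite times. The
same identity gives an escape rate proportional to $D^{1+\gamma}e^{-S/D}$,
where $D$ is the noise variance, $S$ the least action, and $\gamma$ is fixed
by the eigenvalues of the saddle. This law is proved for smooth ensembles at
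the time they settle onto the attractor. Under a stated regularity condition
it also holds in the steady state, with a coefficient periodic in $\ln D$.
\end{abstract}

\maketitle

Weak noise limits the lifetime of metastable states in chemical reactions,
lasers, Josephson junctions and mechanical resonators. Kramers' theory writes
the escape rate as an Arrhenius factor times a prefactor
\cite{Kramers,Hanggi}. Out of equilibrium, the barrier is replaced by the
least action $S$ of a path leaving the basin \cite{FW}. The minimizer, known
as the {\it most probable exit path} (MPEP), obeys a set of Hamiltonian
equations \cite{Maps}. Narrow escape channels of this kind have recently been
measured even when the metastable state is a {\it chaotic attractor} (CA)
\cite{Dumont}.

For a CA the Hamiltonian equations have a multitude of solutions, and the
difficulty is to select the right one. Simulated prehistories have been used
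to pick an embedded periodic orbit as the origin of the path
\cite{Khovanov,Silchenko}. Kraut and Grebogi \cite{KG} argued instead that,
for a nonhyperbolic CA, the path is determined by the {\it primary homoclinic
tangency} (PHT) nearest to the basin boundary, and computed it by shooting
from a preimage of that point. Later studies build on this picture
\cite{KG2,Chen} or minimize numerically over the starting point \cite{Dumont}.
To our knowledge, none of these paths has been shown to be the global
minimizer. The prefactor is known for point attractors of one-dimensional
maps \cite{Prefactor}, and for CAs close to a crisis through perturbative and
scaling arguments \cite{Reimann,Sommerer}.

In this Letter we treat both questions analytically for the H\'enon map, the
principal example of Ref.~\cite{KG}. First, we construct the MPEP and prove
that it has less action than every competitor, with an explicit bound on the
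difference. Neither hyperbolicity nor closeness to a crisis is assumed.
Second, we correct the selection rule. The MPEP is a heteroclinic tangency of
the optimally driven map, connecting its two fixed points, and no path started
at a preimage of the PHT is exactly optimal. Third, we go beyond the Arrhenius
factor and derive the prefactor, which contains a noninteger power of the
noise strength.

We write the H\'enon map \cite{Henon} as
\begin{equation}
x_{n+1}=a-x_n^2+b\,x_{n-1}+\xi_n ,
\label{map}
\end{equation}
with independent Gaussian $\xi_n$ of variance $D$. (Equal, independent noise
in both components of the planar form only replaces $D$ by $(1+b^2)D$.) The
fixed points are $P=(p,p)$ and $Q=(q,q)$, where $a=p^2+(1-b)p$ and $q=b-1-p$.
The saddle $Q$ lies on the boundary of the basin of infinity. Throughout,
\begin{equation}
0<b\le0.3,\qquad 1.44-0.8\,b<a\le2-b ,
\label{region}
\end{equation}
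which means $0.8<p\le1$. The eigenvalues of $P$ are $-\mu_u$ and $\mu_s$, with
$\mu_{u,s}=\sqrt{p^2+b}\pm p$, so that $\mu_u\mu_s=b$ and $\mu_s<0.17$. We
assume that the boundary crisis has not yet occurred, i.e., that no orbit on
the unstable manifold of $P$ tends to $Q$ or to infinity. This holds whenever
$P$ lies in a trapping region, as it does for $(a,b)=(1.4,0.3)$ \cite{Henon}
and for the nonhyperbolic attractors of Benedicks and Carleson \cite{BC}. The
values $(1.3,0.29)$ of Ref.~\cite{KG} are checked below.

The action of a path is ${\cal A}=\frac12\sum_n\xi_n^2$. Its extremals solve
Eq.~(\ref{map}) with $\xi_n=\lambda_n$, where the optimal force satisfies
\begin{equation}
\lambda_{n-1}+2x_n\lambda_n-b\,\lambda_{n+1}=0 .
\label{adjoint}
\end{equation}
By an {\it exit path} we mean a solution of Eq.~(\ref{map}) that is bounded in
the past and has a last nonnegative element, which we label $x_1$.

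This notion covers all relevant ways out. Let $|\xi_n|\le\frac12$, as on every
path with ${\cal A}\le\frac18$, and put $R=2.3$, so that
$R^2>a+\frac12+(1+b)R$. If $x_1\ge0$, then $M=\sup_{n\le0}|x_n|$ obeys
$M^2\le a+\frac12+(1+b)M$, and therefore
\begin{equation}
|x_n|\le R\qquad(n\le0).
\label{apriori}
\end{equation}
The same follows for a path started from two values in $[-R,R]$. Hence a path
tending to $Q$ or to infinity is eventually negative. Moreover, a bounded
noise-free orbit that is never positive satisfies
$(x_n+q)(x_n-q)=-(x_{n+1}-q)+b(x_{n-1}-q)$ with $|x_n+q|>1+b$, and so it is
$Q$. Every orbit on an attractor is thus positive at arbitrarily early times.
A path with $|\xi_n|\le\frac12$ from an attractor to $Q$ or to infinity,
continued backward along the attractor, is consequently an exit path.

Our first result is the following. {\it There is a solution
$(x_n^*,\lambda_n)$ of Eqs.~(\ref{map},\ref{adjoint}) that runs from $P$ to
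$Q$, with $x_n^*>0$ for $n<0$ and action $S<\frac18$. The force is positive
for all $n\le0$ and negative for all $n\ge1$. Every exit path with
$|\xi_n|\le\frac12$ satisfies}
\begin{equation}
{\cal A}-S\ge\frac16\sum_n(\xi_n-\lambda_n)^2
+\frac34\sum_{n\le0}\lambda_n(x_n-x_n^*)^2 .
\label{main}
\end{equation}
{\it In particular, $x^*$ is the unique global minimizer.} Its two tails can
be cut off at arbitrarily small cost, so $S$ is the activation energy of any
transitive attractor containing $P$.

We begin the proof by locating the threshold for escape. Fix $|x_0|\le R$ and
$|\xi_n|\le\frac12$ for $n\ge1$. As is customary for H\'enon orbits with
prescribed signs \cite{Sterling}, we solve Eq.~(\ref{map}) for the square,
\begin{equation}
X_n=\pm\sqrt{a-X_{n+1}+bX_{n-1}+\xi_n}\,,
\label{root}
\end{equation}
with $X_0=x_0$, the plus sign for $n=1$ and the minus sign for $n\ge2$. On the
set $1\le|X_n|\le R$ the radicand lies between $1.94-3.1b>1$ and $R^2$. The
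right-hand side therefore maps this set into itself and contracts it by the
factor $(1+b)/2$, which gives a unique solution $X_n$.

The element $x_1$ is the last nonnegative one if and only if
\begin{equation}
\Delta\equiv x_1-X_1\ge0 .
\label{threshold}
\end{equation}
Indeed, $d_n=x_n-X_n$ obeys $d_{n+1}=-(x_n+X_n)d_n+b\,d_{n-1}$ with $d_0=0$.
If $\Delta>0$, then $d_2<-2\Delta$, $d_3<1.85\,d_2$, and $d_{n+1}\le2d_n$
thereafter, so the path runs to $-\infty$. If $\Delta<0$, while $x_1\ge0$ and
all later $x_n$ are negative, then $d_2\ge|\Delta|$, $d_3\ge0.7|\Delta|$, and
$d_{n+1}\ge d_n+b\,d_{n-1}$ thereafter. This contradicts $d_n<R$.

Next we construct $x^*$. Let $U<R$ be the positive root of $U^2=a+(1+b)U$. We
have $U\le a+1.1b+0.4$, because at this value $U^2-(1+b)U-a$ increases with
$a$ and exceeds $0.1056-0.236b-0.21b^2>0$. Consider all pairs
$(\{x_n\},\lambda_0)$ such that $u_n=x_n-p$ lies in the intervals of
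Table~\ref{box} for $n\le-1$, and
\begin{gather*}
-0.14\le x_0\le0,\qquad 0\le\lambda_0\le0.42,\\
1.2\le x_1\le U,\qquad 1.2\le-x_n\le U\quad(n\ge2).
\end{gather*}
On this box the continued fractions
\begin{align*}
r_n&=b/(2x_n+r_{n-1}) &&(n\le-1),\\
r_n&=1/(b\,r_{n+1}-2x_n) &&(n\ge1)
\end{align*}
converge by contraction. Put $\lambda_n=r_n\lambda_{n+1}$ for $n\le-1$ and
$\lambda_n=r_n\lambda_{n-1}$ for $n\ge1$. This solves Eq.~(\ref{adjoint}) for
$n\ne0$, and also for $n=0$ if
\begin{equation}
x_0=(b\,r_1-r_{-1})/2 .
\label{tangency}
\end{equation}
All $r_n$ are positive except $r_1>-0.44$. They obey $r_{-1}<0.137$,
$r_{-2}<0.43$, $r_n<0.3$ for $n\le-3$, and $r_n<0.417$ for $n\ge2$. This gives
the third column of Table~\ref{box}, and $-0.19<\lambda_n\le0$ for $n\ge1$.

\begin{table}[b]
\caption{The box for the past of the MPEP. The last column follows from
$x_n^2-p^2=-u_{n+1}+b\,u_{n-1}+\lambda_n$. For $0.8<p\le1$ it is contained in
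the range of $(p+u_n)^2-p^2$ over the second column.}
\label{box}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & $u_n$ & $\lambda_n$ & new $x_n^2-p^2$\\ \hline
$-1$ & $[0.3,\,0.49]$ & $[0,\,0.06]$ & $[p-0.135,\,p+0.2]$\\
$-2$ & $[-0.45,\,0]$ & $[0,\,0.03]$ & $[-0.508,\,-0.18]$\\
$-3$ & $[-0.06,\,0.3]$ & $[0,\,0.01]$ & $[-0.09,\,0.55]$\\
$\le-4$ & $[-0.3,\,0.3]$ & $[0,\,0.01]$ & $[-0.39,\,0.40]$
\end{tabular}
\end{ruledtabular}
\end{table}

We now define a map of the box. The new $x_n$, $n\neq0$, is given by the
right-hand side of Eq.~(\ref{root}) with $\xi_n=\lambda_n$, taking the plus
sign in the past. The new $x_0$ is given by Eq.~(\ref{tangency}), and the new
$\lambda_0$ is $\max\{0,\,x_1-a+x_0^2-b\,x_{-1}\}$. For $n\le-1$ the box is
preserved by Table~\ref{box}. For $n\ge1$ the radicand lies between
$a+1.2-bR-0.19>1.2^2$ and $U^2$. The new $x_0$ lies in $[-0.135,0]$, and the
new $\lambda_0$ does not exceed $0.4+0.14^2<0.42$. The map is continuous in
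the product topology, so the Schauder--Tychonoff theorem provides a fixed
point $x^*$.

For $n\le-3$ we have $(x_n^*+p)u_n=-u_{n+1}+b\,u_{n-1}+\lambda_n$ with
$x_n^*+p>1+b$. By this diagonal dominance $x_n^*\to p$ geometrically as
$n\to-\infty$. In the same way $x_n^*\to q$ as $n\to\infty$. If $\lambda_0$
vanished, the past of $x^*$ would be a noise-free orbit on the unstable
manifold of $P$ whose next iterate satisfies Eq.~(\ref{threshold}). That orbit
would tend to $Q$ or to infinity, which is excluded. Thus $\lambda_0>0$, and
$x^*$ is an extremal with the stated signs. The bounds on $r_n$ give
$2S<1.26\times0.42^2<\frac14$. Since $r_n\to\mu_s$ geometrically in the past,
\begin{equation}
\lambda_{-L}\simeq\Lambda\,\mu_s^{L}\qquad(L\to\infty)
\label{decay}
\end{equation}
with a constant $\Lambda>0$.

For $(a,b)=(1.3,0.29)$ no assumption is needed. There $\lambda_0=0$ would give
$(x_2^*)^2\ge2.848$ and hence $x_1^*>1.71$, whereas $a+b\,x_{-1}^*<1.69$.

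It remains to compare $x^*$ with an arbitrary exit path. Put
$\eta_n=\xi_n-\lambda_n$, and let $\delta_n=x_n-x_n^*$ for $n\le0$ and
$\delta_n=X_n-x_n^*$ for $n\ge1$. Then
\begin{equation}
\eta_n=\delta_{n+1}+2x_n^*\delta_n+\delta_n^2-b\,\delta_{n-1},
\label{diff}
\end{equation}
with the additional term $\Delta$ on the right for $n=0$. We multiply by
$\lambda_n$ and sum, as in the Lagrangian sufficiency argument of optimal
control \cite{Mangasarian}. The linear terms cancel by Eq.~(\ref{adjoint}),
leaving the exact identity
\begin{equation}
{\cal A}-S=\frac12\sum_n\eta_n^2+\sum_n\lambda_n\delta_n^2+\lambda_0\Delta .
\label{identity}
\end{equation}
The whole chaotic past, with all its folds and tangencies, enters
Eq.~(\ref{identity}) with a positive sign.

Only the future terms are negative, and they are small. Let
$\|\eta\|^2=\sum_{n\ge1}0.9^{\,n-1}\eta_n^2$. For $n\ge1$, Eq.~(\ref{diff})
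reads $(X_n+x_n^*)\delta_n=\eta_n-\delta_{n+1}+b\,\delta_{n-1}$ with
$|X_n+x_n^*|\ge2.2$. As $2.2-0.9^{-1/2}-0.3\times0.9^{1/2}>0.86$, we get
$0.86\|\delta\|\le\|\eta\|+0.3|\delta_0|$. Using
$|\lambda_n|\le0.44\,\lambda_0\,0.9^{\,n-1}$ and the Cauchy--Schwarz
inequality,
\begin{align}
\sum_{n\ge1}|\lambda_n|\delta_n^2
&\le0.78\,\lambda_0\left(\|\eta\|^2+0.3\,\delta_0^2\right)\nonumber\\
&\le\tfrac13\|\eta\|^2+\tfrac14\lambda_0\delta_0^2 .
\label{future}
\end{align}
Equations (\ref{threshold},\ref{identity},\ref{future}) prove
Eq.~(\ref{main}). Paths with some $|\xi_n|>\frac12$ have ${\cal A}>S$ anyway.

This settles where the MPEP comes from. Its origin is $P$, and no other
periodic orbit, such as the period-9 orbit noticed near the path in
Ref.~\cite{KG}, can play this role. A path that leaves the attractor at a time
$-L$, be it at a preimage of the PHT or elsewhere, exceeds $S$ by at least
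$\frac16\sum_{n<-L}\lambda_n^2>0$. Nor does the MPEP ever touch the attractor,
since its past could then be replaced by an orbit of zero action.

A tangency does organize the path, though. By Eq.~(\ref{adjoint}), the form
$\lambda_{n-1}dx_n+b\lambda_ndx_{n-1}$ is conserved by the linearized map, and
$\lambda_n$ decays at both ends. The form therefore annihilates both the
unstable direction carried from $P$ and the stable direction carried back from
$Q$, and the two must coincide. Equation (\ref{tangency}) expresses this
heteroclinic tangency of the driven map. It places $x_0^*$ within $0.14$ of
the fold line $x=0$, where the PHT also lies. Together with the rapid decay in
Eq.~(\ref{decay}), this accounts for the quality of the approximation in
Ref.~\cite{KG} and for its insensitivity to the number of preimages.

We now turn to the rate. The Gaussian noise is conditioned on
$|\xi_n|\le\frac12$; as $S<\frac18$, the discarded values are exponentially
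rarer than $e^{-S/D}$. Define $N$ by $\lambda_{-N}\ge D>\lambda_{-N-1}$, so
that $N=\ln(1/D)/\ln(1/\mu_s)+O(1)$. Let an ensemble be released at time $-N$
or earlier, with any distribution in the square $[-R,R]^2$. The escape rate
$\Gamma$ is the probability that $x_1$ is the last nonnegative element. Below,
$C$ and $c$ denote positive constants independent of $D$ and $k$, and
\begin{equation}
\gamma=\ln\mu_u/\ln(1/\mu_s).
\label{gamma}
\end{equation}

Let $\rho_k(x,y)$, $k\ge2$, be the density of $(x_n,x_{n-1})$ at time
$n=-N+k$. Write the local stable manifold of $P$ as $x=h(y)$,
$|y-p|\le\epsilon$, with $\epsilon$ small and fixed. We take $D\to0$ along a
sequence on which $\lambda_{-N}/D\to K$, and put $K_k=K\mu_s^{-k}$. We call
the ensemble {\it regular} if the following holds for every $\alpha>0$. On
graphs $x=\tilde h(y)$ within $C^1$ distance $D^\alpha$ of $h$, the measures
$\rho_k(\tilde h(y),y)\,dy$ have mass at most $C^k$, and for each fixed $k$
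they converge weakly to a limit $\sigma_k$ independent of the graphs.

Our second result is this. {\it Every ensemble obeys
$\Gamma\le CD^{1/2+\gamma}e^{-S/D}$, and every regular ensemble obeys}
\begin{gather}
\Gamma=\left[Z\lambda_0^{-2}\Lambda^{1-\gamma}\,\Psi+o(1)\right]
D^{1+\gamma}e^{-S/D},
\label{rate}\\
\Psi=\lim_{k\to\infty}K_k^{\gamma}\int g(y)\,e^{K_k\Phi(y)}\,d\sigma_k(y).
\label{Psi}
\end{gather}
{\it The limit $\Psi$ is finite, and it is positive unless all $\sigma_k$
vanish.}

The functions $\Phi$ and $g$ are deterministic. Let $p+v_j$ be the noise-free
orbit with $p+v_{-1}=y$ and $p+v_0=h(y)$. Then
\[
\Phi=\mu_sv_0+b\,v_{-1}-\sum_{j\ge0}\mu_s^{-j}v_j^2,\qquad
g=\prod_{j\ge0}\frac{\mu_u}{\omega_j},
\]
where $\omega_0=2h(y)$ and $\omega_j=2(p+v_j)+b/\omega_{j-1}$. The constant
$Z$ is a Gaussian integral. Given $\zeta_0$, let $\zeta_n$ be the solution of
subexponential growth of
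$\zeta_{n+1}+2x_n^*\zeta_n-b\,\zeta_{n-1}=\theta_n$, $n\ne0$, with independent
standard normal $\theta_n$. Let $\theta_0$ denote the left-hand side at $n=0$.
Then
\begin{equation}
Z=\int\frac{d\zeta_0}{\sqrt{2\pi}}\,
\Big\langle\exp\Big(-\tfrac12\theta_0^2-\sum_n\lambda_n\zeta_n^2\Big)
\Big\rangle ,
\label{Z}
\end{equation}
which is finite because Eq.~(\ref{future}) also holds for the linearized
equations.

To prove these statements we shift the mean of each $\xi_n$, $n\ge-N$, to
$\lambda_n$, in the manner of Bahadur and Rao \cite{BR}. The normalizations
due to the cutoff change the weight only by a factor $1+O(e^{-c/D})$. Summing
Eq.~(\ref{diff}) over $n\ge-L$ gives
\begin{equation}
\sum_{n\ge-L}\lambda_n\eta_n
=\sum_{n\ge-L}\lambda_n\delta_n^2+\lambda_0\Delta-B_L ,
\label{partial}
\end{equation}
where $B_L=\lambda_{-L-1}\delta_{-L}+b\lambda_{-L}\delta_{-L-1}$. Hence
$\Gamma\simeq e^{-S/D}\langle W\rangle$. The average is over the shifted
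noise, $W=0$ off exit paths, and on them
\[
D\ln W=B_N-\sum_{n\ge-N}\lambda_n\delta_n^2-\lambda_0\Delta .
\]
Equation (\ref{apriori}) gives $B_N=O(D)$, and so by Eq.~(\ref{future})
\begin{equation}
W\le C\exp\Big[\frac{\|\eta\|^2}{3D}-\frac{\lambda_0\Delta}{D}
-\frac{3}{4D}\sum_{n=-N}^{0}\lambda_n\delta_n^2\Big].
\label{dominate}
\end{equation}
The factor $e^{\|\eta\|^2/3D}$ has a bounded moment of order $4/3$, since the
cutoff only makes $|\eta_n|$ stochastically smaller. Put $\ell=\ln(1/D)$. By
H\"older's inequality and Eq.~(\ref{dominate}), we change $\langle W\rangle$
by less than any power of $D$ if we require $|\delta_0|$, $\|\eta\|$ and all
$|\eta_n|$, $-N\le n<0$, to be at most $\ell\sqrt D$. We do so from now on.

The paths are sorted by the time at which they join the MPEP. Define a tube by
$|x_n-p|\le\epsilon$ for $n\le-N/2$ and $|\delta_n|\le\epsilon$ for
$-N/2<n\le0$. A path is of class $k$ if $k\ge2$ is the least integer such that
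it stays in the tube from time $-L-1$ on, where $L=N-k$. For $k\ge3$ we have
$|\delta_{-L-2}|>\epsilon/2$, which contributes a factor $\exp(-c\mu_s^{-k})$
to Eq.~(\ref{dominate}). All classes with $\lambda_{-L}>D\ell^3$ together are
therefore negligible to any power of $D$. For the others, the shift at the
times $n<-L$ changes the density of a history by a factor
$1+O(\ell^4\sqrt D)$. We may thus undo it, and the state at time $-L$ has the
density $\rho_k$.

Inside the tube we parametrize a path by $y=x_{-L-1}$, $\delta_0$ and the
noise. The difference $d_n$ of two such paths solves
$d_{n+1}+s_nd_n-b\,d_{n-1}=f_n$ for $-L\le n\le-1$, where $s_n>0$ is the sum
of their coordinates and $f_n$ the difference of their noises. Gaussian
elimination has the pivots $w_{-L}=s_{-L}$ and $w_n=s_n+b/w_{n-1}$. The
forward sweep multiplies by $b/w_n$ and the backward sweep by $1/w_n$. Apart
from a bounded number of final steps, $w_n\ge2p-O(\epsilon)$, so that
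$b/w_n<1.2\mu_s$ and $1/w_n<2/3$. In the final steps $w_n$ stays bounded away
from zero. Consequently
\begin{align}
|d_n|\le C\Big[&(1.2\mu_s)^{n+L}|d_{-L-1}|+(\tfrac23)^{|n|}|d_0|\nonumber\\
&+\sum_m(\tfrac23)^{|n-m|}|f_m|\Big].
\label{linear}
\end{align}
The sweeps also show that the response to $|d_{-L-1}|\le\epsilon+o(1)$ is below
$\epsilon/2$ for $n\ge-L$. For each $|y-p|\le\epsilon$ a path in the tube thus
exists, by Brouwer's theorem applied to the problem with frozen $s_n$, and it
is unique by Eq.~(\ref{linear}). Its starting points form a graph
$x_{-L}=\tilde h(y)$. Compare the path with the orbit $p+v_j$ on
$-L\le n\le-L/2$, where the noise is bounded by a positive power of $D$.
Equation (\ref{linear}), applied to the two paths and to their $y$
derivatives, shows that $\tilde h$ is within $C^1$ distance $D^\alpha$ of $h$
for some $\alpha>0$.

We change the integration variables from $(x_{-L},\eta_0)$ to
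$(\delta_0,\Delta)$. The Jacobian is $J=\prod_{n=-L}^{-1}w_n^{-1}$, with
$s_n=2x_n$. On the MPEP the same recursion is solved by
$w_n^*=b\lambda_{n+1}/\lambda_n$, and the product telescopes to
\begin{equation}
J^*=\frac{\lambda_{-L}}{\lambda_0\,b^L}
\simeq\frac{\Lambda}{\lambda_0}
\Big(\frac{\lambda_{-L}}{\Lambda}\Big)^{\gamma}.
\label{Jstar}
\end{equation}
This is the source of the anomalous power. The recursion for $w_n$ is
contracting outside the final steps, and $\sum_{n=-L}^{0}|\delta_n|$ is
bounded by Eq.~(\ref{linear}). Hence $J\le CJ^*$, and $J/J^*\to g(y)$ for
fixed $k$.

We insert these estimates into Eq.~(\ref{dominate}). The integrals over
$\delta_0$ and $\Delta$ give factors of order $\sqrt D$ and $D$, and the
density of $\eta_0$ is at most $C/\sqrt D$. Class $k$ therefore contributes to
$\langle W\rangle$ at most
\begin{equation}
C\,D^{1+\gamma}\mu_u^k\,e^{-c\mu_s^{-k}}
\sup_{\tilde h}\int\rho_k(\tilde h(y),y)\,dy .
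\label{class}
\end{equation}
The last integral never exceeds $C/\sqrt D$, because this bounds the density
of $x_n$ given its past. Summing over $k$ proves the upper bound on $\Gamma$.
For a regular ensemble, Eq.~(\ref{class}) divided by $D^{1+\gamma}$ is
summable in $k$ uniformly in $D$. It then suffices to find the limit for the
classes up to a fixed $k$.

For these, Eq.~(\ref{partial}) allows us to replace $N$ by $L$ in $W$, up to a
factor $1+o(1)$. In the past we split $\delta_n=\delta_n'+\delta_n''$, where
$\delta'$ belongs to the given $y$ with $\eta=0$ and $\delta_0=0$. By
Eq.~(\ref{linear}), $|\delta_n'|\le C(1.2\mu_s)^{n+L}$ and
$|\delta_n''|\le C\ell\sqrt D$. The cross terms in
$\sum\lambda_n\delta_n^2/D$ are of order $\ell\sqrt D\,1.2^N$, which tends to
zero since $\mu_s<0.17$. As $1.2^2\mu_s<1$, dominated convergence gives
\[
\frac1D\Big(B_L-\sum_{n=-L}^{0}\lambda_n\delta_n'^{\,2}\Big)\to K_k\Phi(y)
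\]
uniformly in $y$. Next set $\delta_0=\sqrt D\zeta_0$,
$\eta_n=\sqrt D\theta_n$ for $n\ne0$, and rescale $\Delta$ by $D$. Equation
(\ref{linear}), with the quadratic terms of Eq.~(\ref{diff}) as forcing, shows
that $\delta_n''/\sqrt D\to\zeta_n$. The contraction in Eq.~(\ref{root}) gives
the same for $\delta_n/\sqrt D$, $n\ge1$, and so $\eta_0/\sqrt D\to\theta_0$.
The sums converge as well, because $\lambda_n$ decays geometrically, and
Eq.~(\ref{dominate}) justifies taking the limit under the average. The
classes up to $k$ thus contribute
\[
\frac{D}{\lambda_0}\,Z\,J^*\Big[\int g\,e^{K_k\Phi}\,d\sigma_k+o(1)\Big].
\]
With Eq.~(\ref{Jstar}) this is the $k$th term of Eqs.~(\ref{rate},\ref{Psi}).
These terms cannot decrease with $k$, since the events are nested, and they
are bounded by the sum of Eq.~(\ref{class}). This completes the proof.

Regularity is automatic for an ensemble released at time $-N-m$, with $m$
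fixed, from a continuous density. Indeed, each step raises the maximum of the
density by at most the factor $1/b$, and for fixed $k$ the density converges
locally uniformly to its noise-free image. If it is initially positive at $P$,
then $\Psi>0$. Equation (\ref{rate}) thus holds without further assumption on
the time scale $N$ on which an ensemble contracts to within a distance of
order $D$ from the attractor near $P$.

In the steady state, regularity means that the natural measure has a finite
density along the unstable direction at $P$, down to the scale of the noise. A
smoothness assumption of this type underlies the theory of crisis exponents
\cite{GOY}, and it should fail when a fold of the attractor lands on the
stable manifold of $P$. It is stronger than the known stochastic stability of
H\'enon attractors \cite{BV}, and we do not prove it here. When it holds with
a single limit $\sigma_k=\sigma$, Eq.~(\ref{Psi}) is invariant under
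$K\to K/\mu_s$. The coefficient in Eq.~(\ref{rate}) is then periodic in
$\ln D$, with period $\ln(1/\mu_s)$.

For $(a,b)=(1.3,0.29)$ one has $\mu_u\approx1.836$ and $\mu_s\approx0.158$, so
the power in Eq.~(\ref{rate}) is $1+\gamma\approx1.33$. For $(1.4,0.3)$ it is
$1.35$. In general it exceeds by $\frac12$ the exponent $\frac12+\gamma$ that
governs a heteroclinic crisis \cite{GOY} and its rounding by noise
\cite{Sommerer}, but Eq.~(\ref{rate}) is not confined to the vicinity of the
crisis. For a regular ensemble with $\Psi>0$, Eq.~(\ref{class}) also shows
that escaping trajectories typically linger near $P$ for at least $N-O(1)$
iterations. This diverging residence time can be sought in prehistory data.

In conclusion, we have found the global minimizer of the action for escape
from the H\'enon attractor throughout the region (\ref{region}), up to the
crisis. It starts at the fixed point $P$, and the PHT marks approximately the
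place where the force is strongest. The eigenvalues of $P$ also set the power
of the noise in the escape rate. The proof rests on the force having one sign
during the entire past, and so it does not cover $b<0$ or the Ikeda map. These
cases, and the regularity of the steady state, remain open.

\end{document}
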